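\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\db}{\overline{\partial}_{b}}
\newcommand{\dbs}{\overline{\partial}_{b}^{*}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\LL}{\mathcal{L}^{2}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Compactness beyond pseudoconvexity and property $(P)$]{The complex Green operator on CR-submanifolds of hypersurface type: compactness beyond pseudoconvexity and property $(P)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove compactness estimates for $\db$ on a compact CR-submanifold of $\C^{n}$ of hypersurface type, of dimension at least five, under McNeal's property $(\Pt)$ and with no assumption on the Levi form. We show that $(\Pt)$ is strictly weaker than Catlin's property $(P)$. For smooth bounded pseudoconvex domains in $\C^{2}$, property $(\Pt)$ is necessary and sufficient for compactness when the weakly pseudoconvex boundary points have measure zero. In general it is not necessary: we construct such a domain whose complex Green and $\dbar$-Neumann operators are compact, although its boundary satisfies neither $(P)$ nor $(\Pt)$.
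\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A compact CR-submanifold $M$ of $\C^{n}$ is said to be of hypersurface type when exactly one real direction of its tangent space is missing from the complex tangent space. Boundaries of smooth bounded domains are the basic examples; general references are \cite{Boggess, ChenShaw}. This paper concerns the question of when the complex Green operator of $M$, the inverse of the Kohn Laplacian $\Box_{b}$, is compact.

For boundaries of pseudoconvex domains, Raich and Straube \cite{RS} derived compactness from Catlin's property $(P)$ \cite{Catlin}, imposed at two symmetric form levels. Raich \cite{Raich}, building on the microlocal methods of Kohn \cite{Kohn86} and Nicoara \cite{Nicoara}, treated orientable pseudoconvex submanifolds of hypersurface type. Straube \cite[Theorem 1]{Straube12} gave a proof that does not use orientability. Khanh, Pinton and Zampieri \cite{KPZ} added abstract pseudoconvex CR-manifolds and the bottom and top degrees. In dimension three they assume closed range of $\db$, which Baracco \cite{Baracco} established for orientable pseudoconvex submanifolds. All of these compactness theorems assume both pseudoconvexity and a version of $(P)$. Sufficient conditions of a geometric nature are in \cite{MS}.

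Theorem \ref{main} below improves Straube's theorem in two respects. First, pseudoconvexity is dropped. The potential theoretic hypothesis by itself forces $M$ to be orientable and to have the partial convexity that the estimates require. Second, $(P)$ is replaced by McNeal's property $(\Pt)$ \cite{McNeal}, taken with respect to any Hermitian metric. The two properties agree on convex domains and on Hartogs domains in $\C^{2}$ (see \cite{FS02, Straube10}), and to our knowledge no example separating them was known; compare \cite[Remark 2]{Straube12}. Theorem \ref{strict} gives one in every dimension covered by Straube's theorem.

One would most like such a condition to be necessary as well. For the $\dbar$-Neumann operator this is so on convex domains \cite{FS98} and on smooth complete Hartogs domains in $\C^{2}$ \cite{CF}. Wang, Yuan and Zhang \cite{WYZ} recently showed that it is not so in $\C^{3}$: their domain has compact Green and $\dbar$-Neumann operators on $(0,1)$-forms and an analytic disc in its boundary. In $\C^{2}$ a disc destroys compactness \cite[Proposition 9]{FS01}, and the question appears to have remained open. Theorem \ref{converse} answers it. Property $(\Pt)$ characterizes compactness if the weakly pseudoconvex points form a null set, and without this proviso neither $(P)$ nor $(\Pt)$ is necessary.

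We do not obtain a potential theoretic characterization of compactness valid for all $M$. Nor do we decide whether $(P)$ and $(\Pt)$ differ on boundaries in $\C^{2}$.

\section{CR-submanifolds, the Levi form, and $\db$}\label{CR}
Throughout, $M\subset\C^{n}$ is a smooth compact CR-submanifold of hypersurface type, without boundary, of real dimension $2m-1$. We write $\ell=m-1$ for its CR-dimension. Fix a smooth Hermitian metric on $T^{1,0}(M)$. Locally, choose an orthonormal frame $L_{1},\dots,L_{\ell}$ with dual frame $\omega_{1},\dots,\omega_{\ell}$, a real $1$-form $\theta$ whose kernel is the complex tangent bundle $T^{\C}(M)$, and a real vector field $T$ with $\theta(T)=1$. The Levi form $c=(c_{jk})$ is defined by
\begin{equation}\label{levi}
[L_{j},\overline{L}_{k}]=-ic_{jk}T+\sum_{r}\left(a^{r}_{jk}L_{r}+b^{r}_{jk}\overline{L}_{r}\right).
\end{equation}
$M$ is pseudoconvex if near each point $\theta$ can be chosen so that $c\geq0$. It is orientable if $\theta$ can be chosen globally.

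For a real function $\lambda$ defined near $M$, we regard $\ddb\lambda$ as the Hermitian form with matrix $\partial^{2}\lambda/\partial z_{j}\partial\overline{z}_{k}$. Cartan's formula gives
\begin{equation}\label{hess}
\ddb\lambda(L_{j},\overline{L}_{k})=L_{j}\overline{L}_{k}\lambda-\dbar\lambda([L_{j},\overline{L}_{k}])=\overline{L}_{k}L_{j}\lambda+\partial\lambda([L_{j},\overline{L}_{k}]).
\end{equation}
Put $|\partial_{b}\lambda|^{2}=\sum|L_{j}\lambda|^{2}$. If $L=X-iY$ is a section of $T^{1,0}(M)$, with $X,Y$ real, then
\begin{equation}\label{hess0}
\ddb\lambda(L,\overline{L})=(X^{2}+Y^{2})\lambda+O(|\partial_{b}\lambda|)\qquad\text{where }c=0.
\end{equation}

Let $e_{j}$ be exterior multiplication by $\overline{\omega}_{j}$, and let $\iota_{j}$ be its adjoint. Up to terms of order zero, $\db=\sum e_{j}\overline{L}_{j}$ and $\dbs=-\sum\iota_{j}L_{j}$. For a Hermitian form $H$ on $T^{1,0}(M)$, let $\sigma_{p}(H)$ be the sum of its $p$ smallest eigenvalues. This is also the least trace of $H$ on a $p$-dimensional subspace. If $\sigma_{p}(H)\geq A\geq0$, then $\sigma_{q}(H)\geq A$ for $p\leq q\leq\ell$. On $(0,q)$-forms, the endomorphism $H^{[q]}=\sum H_{jk}e_{k}\iota_{j}$ satisfies
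\begin{equation}\label{eigen}
H^{[q]}\geq\sigma_{q}(H),\qquad \tr H-H^{[q]}=\sum H_{jk}\iota_{j}e_{k}\geq\sigma_{\ell-q}(H).
\end{equation}

The operators $\db$, $\dbs$ and $\Box_{b}=\db\dbs+\dbs\db$ act on the spaces $\LL_{(0,q)}(M)$ in the usual way. Smooth forms are dense in the graph norms, by Friedrichs' lemma. When $\Box_{b}$ has closed range in degree $q$, the complex Green operator $G_{q}$ is its inverse on the orthogonal complement of the kernel, extended by zero. The \emph{compactness estimate} in degree $q$ says that for every $\varepsilon>0$ there is $C_{\varepsilon}$ with
\begin{equation}\label{compest}
\|u\|\leq\varepsilon\left(\|\db u\|+\|\dbs u\|\right)+C_{\varepsilon}\|u\|_{W^{-1}}
\end{equation}
for all $(0,q)$-forms $u\in\dom(\db)\cap\dom(\dbs)$. It holds precisely when $\Box_{b}$ has empty essential spectrum in degree $q$.

Compactness of $G_{q}$ amounts to the existence of compact solution operators for $\db$ on its ranges in degrees $q$ and $q+1$. The estimate \eqref{compest} amounts to this together with finite dimensionality of the cohomology in degree $q$. Hence neither depends on the metric; compare \cite{CS, BS}.

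\section{Compactness of the complex Green operator}\label{comp}
Recall that $M$ satisfies property $(P_{p})$ if for every $A>0$ there is a function $\phi$ near $M$, with $0\leq\phi\leq1$, such that any $p$ eigenvalues of the complex Hessian of $\phi$ have sum at least $A$. For a real function $\lambda$ put
\[
\Theta(\lambda)(L,\overline{L})=\ddb\lambda(L,\overline{L})-|L\lambda|^{2},\qquad L\in T^{1,0}(M).
\]
We say that $M$ satisfies \emph{property $(\Pt_{p})$} if for every $A>0$ there is a smooth real function $\lambda$ near $M$ with
\begin{equation}\label{Pt}
\sigma_{p}(\Theta(\lambda))\geq A\quad\text{on }M.
\end{equation}
No bound on $\lambda$ is required. Property $(P_{p})$ implies $(\Pt_{p})$ for the Euclidean metric: take $\lambda=-\log(2-\phi)$. For $p=1$ the choice of metric is irrelevant.

For the Euclidean metric, \eqref{Pt} is McNeal's condition in the form given in \cite[Chapter 4]{Straube10}. Indeed, a function with large Hessian and self-bounded gradient satisfies \eqref{Pt} after multiplication by a small constant. Conversely, adding a large multiple of the squared distance to $M$ extends \eqref{Pt} to all directions in $\C^{n}$, as in \cite[Proposition 1]{Straube12}.

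If $M$ bounds a pseudoconvex domain with defining function $\rho$, then $\Theta(\lambda+C\rho)=\Theta(\lambda)+C\ddb\rho$ on $T^{1,0}(M)$. In that case it is therefore enough to verify \eqref{Pt} at the weakly pseudoconvex points.

\begin{theorem}\label{main}
Let $M\subset\C^{n}$ be a smooth compact CR-submanifold of hypersurface type, of CR-dimension $m-1$.

\noindent (i) Let $1\leq q\leq m-2$ and $p=\min\{q,m-1-q\}$. If $M$ satisfies $(\Pt_{p})$ for some Hermitian metric, then the compactness estimate \eqref{compest} holds for $(0,q)$-forms.

\noindent (ii) Suppose that $M$ satisfies $(\Pt_{1})$. If $m=2$, suppose also that $M$ is pseudoconvex. Then $\db$ has closed range in all degrees, and $G_{q}$ is compact for $0\leq q\leq m-1$.
\end{theorem}

For orientable pseudoconvex $M$ with property $(P_{1})$, part (ii) is contained in \cite{KPZ, Baracco}. The next result shows that Theorem \ref{main} covers new cases even among pseudoconvex boundaries, and does so at every form level.

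\begin{theorem}\label{strict}
For every $m\geq3$ there is a smooth bounded pseudoconvex domain in $\C^{m}$ whose boundary satisfies $(\Pt_{1})$ but fails $(P_{p})$ for all $p\leq(m-1)/2$.
\end{theorem}

Our last result concerns the converse in dimension three. We write $N_{1}$ for the $\dbar$-Neumann operator on $(0,1)$-forms.

\begin{theorem}\label{converse}
(i) Let $\Omega\subset\C^{2}$ be a smooth bounded pseudoconvex domain whose weakly pseudoconvex boundary points have surface measure zero. Then compactness of $G_{0}$, compactness of $G_{1}$, compactness of $N_{1}$, and property $(\Pt_{1})$ of $b\Omega$ are all equivalent.

\noindent (ii) There is a smooth bounded pseudoconvex domain $\Omega\subset\C^{2}$ such that $G_{0}$, $G_{1}$ and $N_{1}$ are compact, while $b\Omega$ fails $(\Pt_{1})$, and hence $(P_{1})$.
\end{theorem}

\emph{Remark 1}: Theorem \ref{main} is false if $M$ is not of hypersurface type. The manifold $S^{2m-1}\times S^{1}\subset\C^{m}_{z}\times\C_{w}$ satisfies $(P_{1})$, and all of its scalar Levi forms are semidefinite. For a fixed smooth form $u\neq0$ on the sphere, the forms $w^{k}u$ violate \eqref{compest} as $k\to\infty$.

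\section{Proof of Theorem \ref{main}}\label{proof}
We first determine what $(\Pt_{p})$ says about the Levi form. We then prove a microlocal estimate for a conjugated operator, and remove the conjugation by duality. Constants denoted by $C$ do not depend on $A$ or $\lambda$.

\begin{lemma}\label{hardy}
Let $M$ satisfy $(\Pt_{p})$. On a frame patch, let $(B_{jk})$ be a smooth positive definite matrix which at each point is a nonnegative combination of orthogonal projections of rank $p$. If $v\in W^{1}(M)$ is real, has compact support in the patch, and satisfies $v\sum B_{jk}c_{jk}=0$ almost everywhere, then $v=0$.
\end{lemma}
\begin{proof}
Let $\lambda$ satisfy \eqref{Pt}. By \eqref{levi} and \eqref{hess}, almost everywhere on $\{v\neq0\}$ we have
\[
\sum B_{jk}\ddb\lambda(L_{j},\overline{L}_{k})=\sum B_{jk}L_{j}\overline{L}_{k}\lambda+O(|\partial_{b}\lambda|).
\]
Multiply by $v^{2}$ and integrate by parts. Since $B$ is positive definite, the result is at most
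\[
C\int|v|(|v|+|\nabla v|)|\partial_{b}\lambda|\leq\int v^{2}\sum B_{jk}L_{j}\lambda\,\overline{L_{k}\lambda}+C\|v\|_{W^{1}}^{2}.
\]
Hence $(A/p)\int v^{2}\tr B\leq\int v^{2}\sum B_{jk}\Theta(\lambda)_{jk}\leq C\|v\|_{W^{1}}^{2}$. Let $A\to\infty$.
\end{proof}

\begin{proposition}\label{sign}
Let $M$ satisfy $(\Pt_{p})$. Assume that $2p\leq\ell$, or that $M$ is pseudoconvex. Then $M$ is orientable, and $\theta$ can be chosen globally so that $\sigma_{p}(c)\geq0$.
\end{proposition}
\begin{proof}
The identity matrix is a positive combination of projections of rank $p$. So Lemma \ref{hardy} shows that $\{c=0\}$ has empty interior.

Suppose that at some point $c$ has positive trace on one $p$-dimensional subspace and negative trace on another. Add small multiples of the identity to the two projections. This gives constant matrices $B^{\pm}$ as in Lemma \ref{hardy} such that $\beta^{\pm}=\sum B^{\pm}_{jk}c_{jk}$ satisfies $\pm\beta^{\pm}>0$ nearby. Then $B=\beta^{+}B^{-}-\beta^{-}B^{+}$ contradicts the lemma. Thus at each point $\sigma_{p}(c)\geq0$ or $\sigma_{p}(-c)\geq0$.

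If $p<\ell$ and $\sigma_{p}(c)\geq0$, then $\widehat{c}:=(\tr c)I-c$ is positive semidefinite with trace $(\ell-1)\tr c$. It follows that $|c|\leq C\tr c$. So in all cases $\tr c$ vanishes only where $c$ does.

Let $\Gamma$ be the compact set of points in every neighborhood of which $\tr c$ takes both signs. This set does not depend on the local choice of $\theta$. If $\Gamma$ is empty, then near each point there is a choice of $\theta$ with $\tr c\geq0$. It is unique up to a positive factor, because $\tr c\neq0$ on a dense set, and a partition of unity completes the proof. If $M$ is pseudoconvex, $\Gamma$ is empty by definition. So assume that $2p\leq\ell$ and $\Gamma\neq\emptyset$.

Let $y$ maximize $|z|^{2}$ on $\Gamma$; then $c(y)=0$. Put
\[
\psi=|z|^{2}-|y|^{2}-\varepsilon|z-y|^{2},
\]
with $0<\varepsilon<1/2$ chosen so that $y$ is a regular point or a nondegenerate critical point of $\psi|_{M}$. In the second case, \eqref{hess0} shows that the real Hessian of $\psi|_{M}$ is not negative semidefinite on any complex line in $T^{\C}_{y}(M)$. As $\ell\geq2$, every real hyperplane of $T_{y}(M)$ contains such a line, so the Hessian has at least two positive eigenvalues. In either case (using the Morse lemma in the second), $y$ has arbitrarily small neighborhoods $U$ in $M$ for which $U\cap\{\psi>0\}$ is connected.

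Let $M^{\pm}=\{z\in U:\pm\tr c>0\}$. The closures of these two sets in $U$ cover $U$ and intersect in $\Gamma\cap U$, where $\psi\leq0$. So the connected set $U\cap\{\psi>0\}$ misses one of them. After changing the sign of $\theta$, we may assume that
\[
\psi\leq0\ \text{ on }M^{+},\qquad y\in\overline{M^{+}}.
\]

We make two normalizations. Since $c(y)=0$, we have $d\theta=\theta\wedge\beta$ at $y$ for some covector $\beta$. Multiplying $\theta$ by a positive function, we arrange that $d\theta(y)=0$. Write $d\theta=\omega+\theta\wedge\beta$ near $y$, where $\beta$ is the contraction of $d\theta$ with $T$. Then $|\omega|\leq C|c|$, and $\omega$ and $\beta$ vanish at $y$. Hence
\begin{equation}\label{square}
d\theta\wedge d\theta=o(|c|)\quad\text{as }z\to y.
\end{equation}

Next, let $\kappa$ be a constant coefficient K\"ahler form on $\C^{n}$ that induces the given metric on $T^{1,0}_{y}(M)$. We claim that on $M^{+}$, near $y$, the form $\widehat{c}$ is still positive semidefinite when computed with respect to $\kappa$. Let $c_{1}\leq\dots\leq c_{\ell}$ be the eigenvalues of $c$ for the given metric. By the min-max principle, passing to $\kappa$ multiplies each by $1+o(1)$. This proves the claim if $p=1$. If $p\geq2$, then $p\leq\ell-2$, and $\sigma_{p}(c)\geq0$ gives
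\[
c_{1}+\dots+c_{\ell-1}\geq c_{\ell-1}\geq p^{-1}\max_{j<\ell}|c_{j}|.
\]
So the left side stays nonnegative under the perturbation, which is the claim.

For small $\eta>0$ let $\psi_{\eta}=\psi-\frac12|z-y|^{2}+\eta$. This function is strictly plurisubharmonic, and $\psi_{\eta}(y)>0$. On $M^{+}$ it is positive only where $|z-y|^{2}<2\eta$. Let $F$ be smooth and convex, with $F=0$ on $(-\infty,0]$ and $F'>0$ on $(0,\infty)$. Consider on $U$ the form
\[
\Xi=\theta\wedge d\theta\wedge d^{c}(F\circ\psi_{\eta})\wedge\kappa^{\ell-2}.
\]
It vanishes where $c=0$, in particular on the boundary of $M^{+}$ in $U$. Hence $1_{M^{+}}\Xi$ is Lipschitz with compact support in $U$, and $\int_{M^{+}}d\Xi=0$. That is,
\begin{multline}\label{stokes}
\int_{M^{+}}\theta\wedge d\theta\wedge dd^{c}(F\circ\psi_{\eta})\wedge\kappa^{\ell-2}\\
=\int_{M^{+}}F'(\psi_{\eta})\,d\theta\wedge d\theta\wedge d^{c}\psi_{\eta}\wedge\kappa^{\ell-2}.
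\end{multline}
The integrand on the left is a fixed volume form times $\tr\bigl(\widehat{c}\;\ddb(F\circ\psi_{\eta})\bigr)$. Here the trace is taken on $T^{1,0}(M)$ with respect to $\kappa$. Since $\widehat{c}\geq0$ and $F''\geq0$, this function is at least $C^{-1}F'(\psi_{\eta})|c|$. By \eqref{square}, the integrand on the right is $o(1)F'(\psi_{\eta})|c|$ as $\eta\to0$. But $\int_{M^{+}}F'(\psi_{\eta})|c|>0$, because $y\in\overline{M^{+}}$. So \eqref{stokes} fails for small $\eta$, and $\Gamma$ must be empty.
\end{proof}

In particular, $(P_{1})$ implies pseudoconvexity when $m\geq3$, and a non-orientable manifold never satisfies the hypotheses of \cite[Theorem 1]{Straube12}. Partial convexity conditions such as $\sigma_{p}(c)\geq0$ are familiar as \emph{assumptions} in the $\LL$-theory; see \cite{Ahn, HR}.

From now on $\theta$ and $T$ are global and $\sigma_{p}(c)\geq0$. We use Kohn's microlocal decomposition \cite{Kohn86, Kohn02}. Let $D_{T}=-iT$, acting on forms through a connection, and let $\tau$ be its principal symbol. The operator $\db+\dbs$ is elliptic away from the two half-line bundles $\Sigma^{\pm}=\{\pm t\theta:t>0\}$. Choose degree preserving pseudodifferential operators $\Psi^{\pm}$ of order zero, with scalar principal symbols, such that $\Psi^{\pm}$ is microsupported in $\{\pm\tau>0\}$ and equals the identity microlocally near $\Sigma^{\pm}$.

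Call a sequence of forms $u_{\nu}$ \emph{admissible} if it tends weakly to zero in $\LL$ and both $\db u_{\nu}$ and $\dbs u_{\nu}$ are bounded. Below, $o(1)$ refers to $\nu\to\infty$. An operator $B$ of order zero that is microsupported off $\Sigma^{+}\cup\Sigma^{-}$ has the form $B'(\db+\dbs)+B''$ with $B'$ and $B''$ compact. Thus $\|Bu_{\nu}\|\to0$ for admissible sequences. It follows that, on such sequences,
\begin{equation}\label{commute}
\begin{gathered}
u_{\nu}=\Psi^{+}u_{\nu}+\Psi^{-}u_{\nu}+o(1),\\
\text{and $\Psi^{\pm}$, $(\Psi^{\pm})^{*}$ commute with $\db$, $\dbs$ up to $o(1)$.}
\end{gathered}
\end{equation}
The same operators commute up to $o(1)$ with smooth bundle maps.

\begin{lemma}\label{basic}
Let $A$ be large and $\sigma_{p}(\Theta(2\lambda))\geq A$. If $w_{\nu}$ is an admissible sequence of $(0,q)$-forms and $q\geq p$, then
\[
\limsup\|\Psi^{+}w_{\nu}\|^{2}\leq\frac{C}{A}\limsup\left(\|e^{-\lambda}\db(e^{\lambda}w_{\nu})\|^{2}+\|\dbs w_{\nu}\|^{2}\right).
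\]
If $q\leq\ell-p$, the same holds with $\Psi^{-}$ in place of $\Psi^{+}$ and with $\db$ and $\dbs$ interchanged.
\end{lemma}
\begin{proof}
We begin with the tangential Kohn--Morrey--H\"ormander computation (compare \cite{Nicoara, KPZ}), keeping track of the dependence on $\lambda$. Put $\dbar_{\lambda}=e^{-\lambda}\db e^{\lambda}$ and $Z_{j}=\overline{L}_{j}+(\overline{L}_{j}\lambda)$. Let $O(1)$ denote operators of order zero that are independent of $\lambda$. Then $\dbar_{\lambda}=\sum e_{j}Z_{j}+O(1)$ and $Z_{j}^{*}=-L_{j}+(L_{j}\lambda)+O(1)$. For smooth $v$ supported in a frame patch, the relations $\iota_{j}e_{k}+e_{k}\iota_{j}=\delta_{jk}$ give
\begin{equation}\label{identity}
\begin{split}
\Bigl\|\sum e_{j}Z_{j}v\Bigr\|^{2}+\Bigl\|\sum\iota_{j}Z_{j}^{*}v\Bigr\|^{2}
&=\sum\|Z_{j}v\|^{2}+\sum\bigl([Z_{k},Z_{j}^{*}]\iota_{j}v,\iota_{k}v\bigr)\\
&=\sum\|Z_{j}^{*}v\|^{2}-\sum\bigl([Z_{k},Z_{j}^{*}]e_{k}v,e_{j}v\bigr).
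\end{split}
\end{equation}
Let $\mu$ be the real function $(\dbar\lambda-\partial\lambda)(-iT)$. By \eqref{levi} and \eqref{hess},
\[
[Z_{k},Z_{j}^{*}]=2\ddb\lambda(L_{j},\overline{L}_{k})+c_{jk}(D_{T}+\mu)+\sum_{r}(b^{r}_{jk}Z_{r}-a^{r}_{jk}Z_{r}^{*})+O(1).
\]
Insert this in the first line of \eqref{identity} and integrate the terms with $Z_{r}^{*}$ by parts. The sum over $r$ then contributes at most $C\|v\|(\|v\|+\sum\|Z_{r}v\|)$. Thus
\begin{multline}\label{KMH}
\tfrac12\sum\|Z_{j}v\|^{2}+2\bigl((\ddb\lambda)^{[q]}v,v\bigr)+\re\bigl(c^{[q]}(D_{T}+\mu)v,v\bigr)\\
\leq\tfrac32\left(\|\dbar_{\lambda}v\|^{2}+\|\dbar_{\lambda}^{*}v\|^{2}\right)+C\|v\|^{2}.
\end{multline}
Drop the first term. A fixed partition of unity $\sum\chi_{i}^{2}=1$ then gives the inequality for all smooth $v$, with $2$ in place of $\frac32$. Now $\dbar_{\lambda}^{*}v=\dbs v+\sum(L_{j}\lambda)\iota_{j}v$, so
\[
2\|\dbar_{\lambda}^{*}v\|^{2}\leq4\|\dbs v\|^{2}+4\Bigl\|\sum(L_{j}\lambda)\iota_{j}v\Bigr\|^{2}.
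\]
Moving the last term to the left produces $(\Theta(2\lambda)^{[q]}v,v)$. By \eqref{eigen},
\begin{equation}\label{KMH2}
(A-C)\|v\|^{2}+\re\bigl(c^{[q]}(D_{T}+\mu)v,v\bigr)\leq2\|\dbar_{\lambda}v\|^{2}+4\|\dbs v\|^{2}.
\end{equation}

We may assume that $w_{\nu}$ is smooth, and we take $v=v_{\nu}=\Psi^{+}w_{\nu}$. Let $S$ be an invertible selfadjoint elliptic operator of order $1/2$, whose principal symbol is scalar and equals $|\tau|^{1/2}$ near the microsupports of $\Psi^{\pm}$. The symbol calculus gives
\begin{align*}
\re(c^{[q]}D_{T}v_{\nu},v_{\nu})&\geq(c^{[q]}Sv_{\nu},Sv_{\nu})-C\|v_{\nu}\|^{2}+o(1),\\
(c^{[q]}v_{\nu},v_{\nu})&=(c^{[q]}Sv_{\nu},S^{-1}v_{\nu})+o(1).
\end{align*}
Here $c^{[q]}\geq0$ and $\|S^{-1}v_{\nu}\|\to0$. The Cauchy--Schwarz inequality for $c^{[q]}$ therefore shows that $(\max|\mu|)\,(c^{[q]}v_{\nu},v_{\nu})\leq(c^{[q]}Sv_{\nu},Sv_{\nu})+o(1)$. Consequently
\begin{equation}\label{garding}
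\re\bigl(c^{[q]}(D_{T}+\mu)v_{\nu},v_{\nu}\bigr)\geq-C\|v_{\nu}\|^{2}+o(1).
\end{equation}
The first assertion follows from \eqref{commute}, \eqref{KMH2} and \eqref{garding}.

For the second assertion, use the second line of \eqref{identity} with $-\lambda$ in place of $\lambda$. Note that $\dbar_{-\lambda}^{*}=e^{-\lambda}\dbs e^{\lambda}$ and $\dbar_{-\lambda}=\db-\sum(\overline{L}_{j}\lambda)e_{j}$. The computation is the same, except that each $H^{[q]}$ becomes $\tr H-H^{[q]}$ and $D_{T}$ becomes $-D_{T}$. Now apply the second inequality in \eqref{eigen}.
\end{proof}

Since $\lambda$ is not uniformly bounded, the factors $e^{\pm\lambda}$ cannot simply be discarded. On a domain one deals with them by a weighted projection onto the closed forms \cite{McNeal, Straube10}. We use a regularized projection, which requires no closed range and tolerates the errors in \eqref{commute}.

\begin{lemma}\label{dual}
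Let $u_{\nu}$ be an admissible sequence of $(0,q)$-forms. If $q\geq p$ and $\|\db u_{\nu}\|\to0$, then $\|\Psi^{+}u_{\nu}\|\to0$. If $q\leq\ell-p$ and $\|\dbs u_{\nu}\|\to0$, then $\|\Psi^{-}u_{\nu}\|\to0$.
\end{lemma}
\begin{proof}
We prove the first statement; for the second, interchange $\db$ and $\dbs$. Fix $A$ and $\lambda$ as in Lemma \ref{basic}, and let $\varepsilon>0$. Let $\gamma_{\nu}\in\dom(\dbs)$ minimize
\[
\|e^{\lambda/2}(u_{\nu}-\dbs\gamma)\|^{2}+\varepsilon^{2}\|\gamma\|^{2},
\]
and put $w_{\nu}=u_{\nu}-\dbs\gamma_{\nu}$. This is an orthogonal projection onto a closed graph. So $w_{\nu}$ and $\gamma_{\nu}$ are bounded linear functions of $u_{\nu}$, and $\varepsilon\|\gamma_{\nu}\|\leq\|e^{\lambda/2}u_{\nu}\|$. The Euler--Lagrange equation says that $\db(e^{\lambda}w_{\nu})=\varepsilon^{2}\gamma_{\nu}$. Also $\dbs w_{\nu}=\dbs u_{\nu}$. Thus $w_{\nu}$ is admissible. We fix $\varepsilon$ so small that $\|e^{-\lambda}\db(e^{\lambda}w_{\nu})\|\leq1$ for all $\nu$.

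By \eqref{commute}, $\db(\Psi^{+})^{*}\Psi^{+}u_{\nu}\to0$ in norm. Hence
\[
(\Psi^{+}w_{\nu},\Psi^{+}u_{\nu})=\|\Psi^{+}u_{\nu}\|^{2}-\bigl(\gamma_{\nu},\db(\Psi^{+})^{*}\Psi^{+}u_{\nu}\bigr)=\|\Psi^{+}u_{\nu}\|^{2}+o(1).
\]
Together with Lemma \ref{basic}, this gives
\[
\limsup\|\Psi^{+}u_{\nu}\|^{2}\leq\limsup\|\Psi^{+}w_{\nu}\|^{2}\leq\frac{C}{A}\Bigl(1+\sup_{\nu}\|\dbs u_{\nu}\|^{2}\Bigr).
\]
Let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{sign} applies in both parts, with $p=1$ in (ii). Let $s$ be a point of the essential spectrum of $\Box_{b}$ in degree $q$. The subspace $\ker\db$ reduces $\Box_{b}$, and its orthogonal complement lies in $\ker\dbs$. So there is an orthonormal sequence $u_{\nu}$ with $\|(\Box_{b}-s)u_{\nu}\|\to0$ that lies entirely in $\ker\db$ or entirely in $\ker\dbs$. It is admissible. By \eqref{commute}, it is impossible that both $\Psi^{+}u_{\nu}$ and $\Psi^{-}u_{\nu}$ tend to zero.

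If $s=0$, then $\db u_{\nu}$ and $\dbs u_{\nu}$ tend to zero. Lemma \ref{dual} excludes this when $p\leq q\leq\ell-p$.

Suppose that $s>0$ and $\db u_{\nu}=0$. Then $q\geq1$, so $p\leq q\leq\ell-p+1$ in both (i) and (ii). Lemma \ref{dual} gives $\Psi^{+}u_{\nu}\to0$. The $(0,q-1)$-forms $v_{\nu}=\dbs u_{\nu}$ are admissible, with $\dbs v_{\nu}=0$ and $\db v_{\nu}=su_{\nu}+o(1)$. So $\Psi^{-}v_{\nu}\to0$ by the same lemma, and
\[
s\|\Psi^{-}u_{\nu}\|^{2}=(\Psi^{-}v_{\nu},\dbs\Psi^{-}u_{\nu})+o(1)\to0.
\]
This is a contradiction. The case $s>0$, $\dbs u_{\nu}=0$ is symmetric, with $v_{\nu}=\db u_{\nu}$. This proves (i).

In (ii) we have shown that the essential spectrum is contained in $\{0\}$ in every degree. It remains to see that $\db$ has closed range. If $\ell\geq2$, this follows from \eqref{compest} in degrees $1,\dots,\ell-1$. If $\ell=1$, then $M$ is pseudoconvex and, by Proposition \ref{sign}, oriented so that $c\geq0$. Baracco's theorem \cite{Baracco} states that $\db$ has closed range on every connected, compact, oriented pseudoconvex submanifold of $\C^{n}$ of hypersurface type. We apply it to each component.
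\end{proof}

\emph{Remark 2}: Lemmas \ref{basic} and \ref{dual} use the embedding only through \eqref{hess}, and the function $\mu$ in their proofs may be arbitrary. Part (i) therefore also holds on an abstract compact oriented CR-manifold of hypersurface type with $\sigma_{p}(c)\geq0$. There $\ddb\lambda$ is to be read as the tangential Hessian plus any smooth real multiple of the Levi form, as in \cite{Raich, KPZ}.

\section{The properties $(P)$ and $(\Pt)$ are different}\label{potential}
In this section we prove Theorem \ref{strict}. We construct a nested sequence of bidiscs in $\C^{2}$ whose invariant metrics blow up, while their central discs keep a definite size. The first feature gives $(\Pt_{1})$, and the second rules out $(P)$. Let $\D$ be the unit disc and $d\sigma$ normalized arc length on its boundary.

For every $\varepsilon>0$ there is an inner function $I$ with
\[
I(0)=0,\qquad(1-|\zeta|^{2})|I'(\zeta)|\leq\varepsilon;
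\]
see \cite{AAN}. Indeed, take the universal covering map of $\D$ minus a sufficiently dense finite set not containing $0$. It is inner, and the bound is Bloch's theorem. By L\"owner's lemma, the boundary values of $I$ preserve $\sigma$.

We construct polynomial automorphisms $\Phi_{i}$ of $\C^{2}$, starting with the identity $\Phi_{0}$. The sets $K_{i}=\Phi_{i}(\overline{\D}^{2})$ will satisfy $K_{i+1}\subset\operatorname{int}K_{i}$. With $f_{i}=\Phi_{i}(\cdot,0)$, we require that
\begin{equation}\label{size}
f_{i}(0)=0,\qquad\int|f_{i}|^{2}\,d\sigma>\tfrac12,
\end{equation}
and, for $i\geq1$, that
\begin{equation}\label{contract}
|\Phi_{i}'(\zeta)\xi|\leq\frac1i\left(\frac{|\xi_{1}|}{1-|\zeta_{1}|^{2}}+|\xi_{2}|\right),\qquad\zeta\in\D^{2},\ \xi\in\C^{2}.
\end{equation}
Given $\Phi_{i}$, we have $\int|f_{i}\circ I|^{2}d\sigma>1/2$. Let $B$ be a Taylor polynomial of $I(r\zeta)$ of high degree, with $r$ close to $1$. Then $B(0)=0$, $|B|<1$ on $\overline{\D}$, $(1-|\zeta|^{2})|B'|\leq2\varepsilon$ on $\D$, and $\int|f_{i}\circ B|^{2}d\sigma>1/2$. Put
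\[
\Phi_{i+1}(\zeta_{1},\zeta_{2})=\Phi_{i}\bigl(B(\zeta_{1})+\eta\zeta_{2},\,\eta\zeta_{1}\bigr).
\]
This is an automorphism. Since $\Phi_{i}'$ is bounded on $\overline{\D}^{2}$, all requirements are met if first $\varepsilon$ and then $\eta>0$ are small enough.

The set $K=\bigcap K_{i}$ is connected and polynomially convex. Let $p=\lfloor\ell/2\rfloor$ and $X=K^{p}\times\{0\}\subset\C^{2p}\times\C^{\ell-2p}$. Since $X$ is polynomially convex, it is the zero set of a smooth plurisubharmonic exhaustion $\psi\geq0$ of $\C^{\ell}$ that is strictly plurisubharmonic off $X$ \cite[Theorem 1.3.8]{Stout}. We pass to a Hartogs domain, as in \cite{Sibony}. Let $R>0$ be a regular value of $\psi$, and let $\Omega$ be the component of
\[
\{(z,w)\in\C^{\ell}\times\C:\psi(z)+|w|^{2}<R\}
\]
that contains $X\times\{0\}$. It is smooth, bounded and pseudoconvex. Its boundary is strictly pseudoconvex off $X\times\{|w|^{2}=R\}$, and along that set the complex tangent space is $\C^{\ell}\times\{0\}$.

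To verify $(\Pt_{1})$, consider on $\operatorname{int}K_{i}$ the function
\[
\phi_{i}=\left(-\log(1-|\zeta_{1}|^{2})+|\zeta_{2}|^{2}\right)\circ\Phi_{i}^{-1}.
\]
It satisfies $|\partial\phi_{i}(\xi)|^{2}\leq2\ddb\phi_{i}(\xi,\overline{\xi})$. By \eqref{contract}, $\ddb\phi_{i}(\xi,\overline{\xi})\geq i^{2}|\xi|^{2}/2$. Let $\phi$ be the sum of the copies of $\phi_{i}$ on the $p$ factors $\C^{2}$ and of $i^{2}|z'|^{2}$ on the factor $\C^{\ell-2p}$. On $X$ we have $|\partial\phi(\xi)|^{2}\leq2p\,\ddb\phi(\xi,\overline{\xi})$. Hence $\Theta(\phi/4p)\geq i^{2}/(16p)$ at the weakly pseudoconvex points. Thus $b\Omega$ satisfies $(\Pt_{1})$.

It remains to show that $(P_{p})$ fails, since $(P_{p'})$ implies $(P_{p})$ for $p'\leq p$. Let $\phi$ now be a function as in the definition of $(P_{p})$, with constant $A$. For large $i$ it is defined near $K_{i}^{p}\times\{0\}\times\{\sqrt{R}\}$. Write $f=f_{i}$, and on $\overline{\D}^{p}$ put
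\[
\Lambda(\zeta)=\phi\bigl(f(\zeta_{1}),\dots,f(\zeta_{p}),0,\sqrt{R}\bigr),\qquad
\Delta_{f}=\sum_{s=1}^{p}\frac{1}{|f'(\zeta_{s})|^{2}}\frac{\partial^{2}}{\partial\zeta_{s}\partial\overline{\zeta}_{s}}.
\]
The operator $\Delta_{f}$ is elliptic, because $f$ is an embedding. The function $\Delta_{f}\Lambda$ is the trace of $\ddb\phi$ on a $p$-dimensional subspace, so $\Delta_{f}\Lambda\geq A$.

Let $h$ be the Poisson integral of $|f|^{2}$ minus $|f|^{2}$. Then $0\leq h\leq2$ and $h_{\zeta\overline{\zeta}}=-|f'|^{2}$, and $h(0)>1/2$ by \eqref{size}. The product $H=\prod_{s}h(\zeta_{s})$ vanishes on the boundary of the polydisc and satisfies $\Delta_{f}H\geq-p2^{p-1}$. Apply the maximum principle to $\Lambda+AH/(p2^{p-1})$. It yields $A\leq p2^{2p-1}$, so $(P_{p})$ fails. \qed

\section{Necessity in dimension three}\label{three}
Let $\Omega\subset\C^{2}$ be smooth, bounded and pseudoconvex, with defining function $\rho$, and let $M=b\Omega$. Put $L=\rho_{z_{2}}\partial_{z_{1}}-\rho_{z_{1}}\partial_{z_{2}}$, with $\rho$ normalized so that $|L|=1$ on $M$, and write $L=X-iY$. Let $\mathcal{H}$ be the completion of $C^{\infty}(M)$ with respect to
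\[
\E(u)=\|u\|^{2}+\|Xu\|^{2}+\|Yu\|^{2}.
\]
The following reduction combines maximal estimates \cite{Derridj} with the correspondence between interior and boundary estimates in \cite{Kohn02, Khanh}. We include a proof for completeness.

\begin{lemma}\label{horizontal}
The following are equivalent: (a) the inclusion $\mathcal{H}\subset\LL(M)$ is compact; (b) $G_{0}$, or equivalently $G_{1}$, is compact; (c) $N_{1}$ is compact.
\end{lemma}
\begin{proof}
The range of $\db$ is closed \cite{BoasShaw, Kohn86}, and $G_{0}$ and $G_{1}$ have the same nonzero spectrum, with multiplicities. Let $T=J\mathbf{n}$, where $\mathbf{n}$ is the outer unit normal; then $c\geq0$. We identify $(0,1)$-forms on $M$ with functions, and choose $\Psi^{-}u=\overline{\Psi^{+}\overline{u}}$.

(a)$\Rightarrow$(b). Let $w_{\nu}$ be an admissible sequence of $(0,1)$-forms. By \eqref{KMH} and \eqref{garding} with $\lambda=0$, the sequence $\Psi^{+}w_{\nu}$ is bounded in $\mathcal{H}$, so it tends to zero in $\LL$. By conjugation, $\Psi^{-}w_{\nu}\to0$ for admissible sequences of functions. Thus the conclusion of Lemma \ref{dual} holds with $p=\ell=1$, and the proof of Theorem \ref{main}(ii) applies.

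(a)$\Rightarrow$(c). Let $u_{\nu}$ be a weakly null sequence of smooth $(0,1)$-forms in $\dom(\dbar^{*})$, with $\dbar u_{\nu}$ and $\dbar^{*}u_{\nu}$ bounded in $\LL(\Omega)$. We must show that $u_{\nu}\to0$. The basic estimate bounds all antiholomorphic derivatives of $u_{\nu}$, interior ellipticity bounds $\rho\nabla u_{\nu}$, and the maximal estimate in $\C^{2}$ bounds $Lu_{\nu}$ (see \cite{Derridj, Straube10}).

Identify a collar of $M$ with $M\times[0,s_{0}]$. The $s$-independent extensions of $X$ and $Y$ differ from the given fields by $O(\rho)\nabla$. Hence $\int\E(u_{\nu}(\cdot,s))\,ds$ is bounded. Also, $\partial_{s}$ is a combination of an antiholomorphic field and fields tangent to the slices, so $\partial_{s}u_{\nu}$ is bounded in $\LL(0,s_{0};W^{-1}(M))$. By (a) and the Aubin--Lions lemma, $u_{\nu}\to0$ on the collar. Rellich's lemma takes care of the interior.

For the converses, let $u_{\nu}$ be smooth, weakly null, and bounded in $\mathcal{H}$. By \eqref{commute} and conjugation, it suffices to show for all such sequences that $\Psi^{-}u_{\nu}\to0$, or for all such sequences that $\Psi^{+}u_{\nu}\to0$. Let $\mathcal{N}$ be the Dirichlet-to-Neumann operator. The principal symbol $|\xi|-\tau$ of $\mathcal{N}-D_{T}$ vanishes exactly on $\Sigma^{+}$.

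(b)$\Rightarrow$(a). Let $\mathcal{S}$ be the Szeg\H{o} projection. By (b), $u_{\nu}-\mathcal{S}u_{\nu}\to0$. CR-functions on $M$ extend holomorphically to $\Omega$, so $(\mathcal{N}-D_{T})\mathcal{S}=0$. Hence $\Psi^{-}\mathcal{S}$ is compact, and $\Psi^{-}u_{\nu}\to0$.

(c)$\Rightarrow$(a). Let $U$ be the harmonic extension of $f\in C^{\infty}(M)$. Then $\|U\|_{\LL(\Omega)}$ is comparable to $\|f\|_{-1/2}$. For a smooth vector field $V$ on $\overline{\Omega}$,
\begin{equation}\label{poisson}
\|VU\|_{\LL(\Omega)}\leq C\left(\|(VU)|_{M}\|_{-1/2}+\|f\|_{-1/2}\right).
\end{equation}
To see this, pair $\Delta(VU)=[\Delta,V]U$ with a function in $W^{2}\cap W^{1}_{0}$ and integrate by parts twice.

Take $f_{\nu}=S\Psi^{+}u_{\nu}$, with $S$ as in the proof of Lemma \ref{basic}, and consider the forms $U_{\nu}(\rho_{z_{2}}d\overline{z}_{1}-\rho_{z_{1}}d\overline{z}_{2})\in\dom(\dbar^{*})$. Up to signs and terms of order zero, their images under $\dbar^{*}$ and $\dbar$ are $LU_{\nu}$ and $\sum\rho_{z_{j}}\partial U_{\nu}/\partial\overline{z}_{j}$. The boundary values of these are $Lf_{\nu}$ and a constant multiple of $(\mathcal{N}-D_{T})f_{\nu}$. On $\{\tau>0\}$, the symbol $|\xi|-\tau$ is a smooth combination of the symbols of $X$ and $Y$. So both boundary values are bounded in $W^{-1/2}(M)$. By \eqref{poisson} and (c), the forms tend to zero. Therefore $U_{\nu}\to0$ in $\LL(\Omega)$, and $\Psi^{+}u_{\nu}\to0$.
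\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}(i)]
By Theorem \ref{main} and Lemma \ref{horizontal}, we only need to deduce $(\Pt_{1})$ from (a). We use the classical link between lowest eigenvalues and positive supersolutions. Given $A$, there is $R$ such that
\[
\mathcal{B}:=X^{*}X+Y^{*}Y+Rc-A\geq1\quad\text{on }\mathcal{H}.
\]
Otherwise there would be unit vectors $u_{\nu}\in\LL(M)$, bounded in $\mathcal{H}$, with $\int c|u_{\nu}|^{2}\to0$. By (a), a subsequence would converge to a unit vector that vanishes off the null set $\{c=0\}$, which is absurd.

Let $f=\mathcal{B}^{-1}1$. Since the form domain embeds compactly in $\LL(M)$, the regularity theorem of Kohn and Nirenberg \cite{KN} shows that $f$ is smooth. It is the unique minimizer of $(\mathcal{B}f,f)-2\int f$, and $|f|$ does at least as well, so $f\geq0$. At a zero of $f$ we would have $1=\mathcal{B}f=-(X^{2}+Y^{2})f\leq0$. Thus $f>0$.

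Extend $f$ to a neighborhood of $M$. Where $c=0$, \eqref{hess0} gives $-\ddb f(L,\overline{L})\geq Af-C|Lf|$. At these points $\lambda=-\frac12\log f$ satisfies
\[
\Theta(\lambda)(L,\overline{L})=-\frac{\ddb f(L,\overline{L})}{2f}+\frac{|Lf|^{2}}{4f^{2}}\geq\frac{A}{2}-C,
\]
with $C$ independent of $A$. This proves $(\Pt_{1})$.
\end{proof}

We turn to the example in Theorem \ref{converse}(ii). As in the Hartogs constructions of Matheos \cite{Matheos} and Christ and Fu \cite{CF}, the boundary is strictly pseudoconvex over a family of tiny discs in the plane, and its Levi form vanishes over the rest. Christ and Fu showed that holonomy around the discs (the Aharonov--Bohm effect) can raise the energy of a function. They also showed, by a pigeonhole argument, that in the smooth Hartogs case it cannot do so at all high frequencies. In that case the holonomy group is abelian. We use the affine group of the line instead. Commutators then \emph{multiply} the sizes of the holonomies, so that very few discs produce translations at every scale.

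\begin{proof}[Proof of Theorem \ref{converse}(ii)]
\emph{Step 1: the holes.} Let $k_{1}$ be a large integer and $k_{i+1}=k_{i}^{2}$. We write $k=k_{i}$ when $i$ is understood. Put
\[
E_{i}=\{k^{8}+dk^{l}:\ 0\leq d<k,\ 0\leq l<16\}.
\]
Then $|E_{i}|\leq16k$, and
\begin{equation}\label{digits}
\begin{gathered}
\text{every integer $n$ with $16k_{i}^{8}\leq n\leq16k_{i+1}^{8}$ is a sum of}\\
\text{$16$ or of $256$ elements of $E_{i}$, repetitions allowed.}
\end{gathered}
\end{equation}
Indeed, if $n<16k^{8}+k^{16}$, expand $n-16k^{8}$ in base $k$. Otherwise write $n-256k^{8}$ as a sum of sixteen integers in $[0,k^{16})$ and expand each of them.

The holes are open discs in the unit square of the plane $z=x+iy$, chosen in generations $i=1,2,\dots$. Divide the square into closed \emph{cells} of side $\delta=k^{-2}$. A cell is \emph{free} if it does not meet the closure of any hole of an earlier generation. Divide each free cell into $k^{2}$ \emph{boxes} of side $s=k^{-3}$. For each $e\in E_{i}$ and each type $0$ or $1$, select a different box in the cell. At its center, place a hole of radius $2^{-k^{7}}$ with exponent $e$ and the given type.

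There are at most $k^{6}$ holes in generation $i$, and all holes are disjoint. Enumerate them as $D_{j}$, with radii $r_{j}$ and exponents $e_{j}$. Let $W=[0,1]^{2}\setminus\bigcup D_{j}$.

\emph{Step 2: the hypersurface.} By translating and scaling a fixed bump function, obtain $\varphi_{j}\geq0$ with integral one that is positive exactly on $D_{j}$. Put
\[
\beta=\sum_{j}2^{-e_{j}}\varphi_{j},\qquad\alpha=\frac12\sum_{D_{j}\text{ of type }1}2^{-e_{j}}\varphi_{j}.
\]
The derivatives of order $d$ of the terms of generation $i$ are $O(2^{-k^{8}+(d+2)k^{7}})$. So $\alpha$ and $\beta$ are smooth, and $0\leq2\alpha\leq\beta$. Let $a=\int_{-\infty}^{x}\alpha$ and $b=\int_{-\infty}^{x}\beta$. Both are at most $1/100$ if $k_{1}$ is large. On $\C\times\R$ define
\[
X_{0}=\partial_{x},\qquad Y_{0}=\partial_{y}+(at+b)\partial_{t},\qquad\text{so that}\quad[X_{0},Y_{0}]=(\alpha t+\beta)\partial_{t}.
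\]
Choose smooth solutions of $2\partial f_{1}/\partial\overline{z}=-ia$ and $2\partial f_{2}/\partial\overline{z}=-ibe^{f_{1}}$ on $\C$. Then $X_{0}+iY_{0}$ annihilates both components of the embedding
\[
(z,t)\longmapsto\bigl(z,\;e^{f_{1}(z)}t+f_{2}(z)\bigr).
\]
Let $M_{0}\subset\C^{2}$ be the image of $(0,1)^{2}\times(-1,1)$. Its Levi form is a nonvanishing multiple of $\alpha t+\beta$. So $M_{0}$ is pseudoconvex, and its Levi form vanishes exactly over $W$.

In Steps 3 and 4 we work on $\C\times\R$. We write $|\nabla_{0}u|^{2}=|X_{0}u|^{2}+|Y_{0}u|^{2}$ and $\E_{0}(u)=\|u\|^{2}+\|\nabla_{0}u\|^{2}$. For $Z\subset\C$, the norm in $\LL(Z\times\R)$ is denoted by $\|u\|_{Z}$.

\emph{Step 3: holonomy.} A path in the plane lifts to paths tangent to the span of $X_{0}$ and $Y_{0}$, by solving $\dot{t}=(at+b)\dot{y}$. The resulting transport is an affine map of $\R$ with slope $\exp\int a\,dy$.

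For a square $\Delta=[x_{0},x_{1}]\times[y_{0},y_{1}]$ in the unit square, transport around the boundary is $H=F_{x_{0}}^{-1}\circ F_{x_{1}}$. Here $F_{x}$ is transport up the vertical segment at $x$. The slope of $H$ is $\exp\iint_{\Delta}\alpha$. Differentiating the equation for the lift $t(y)$ that starts at $t$ gives
\[
\partial_{x}F_{x}(t)=\int_{y_{0}}^{y_{1}}e^{\int_{y}^{y_{1}}a}\,\bigl(\alpha\,t(y)+\beta\bigr)\,dy.
\]
If $|t|\leq1/2$, then $|t(y)|\leq1$, and $\alpha\,t(y)+\beta$ lies between $\beta/2$ and $3\beta/2$. So $H(t)-t\asymp\iint_{\Delta}\beta$ for such $t$, where $\asymp$ means comparability with absolute positive constants.

Now precede this loop by a segment in the unit square, and return along the same segment. This conjugates $H$ by an affine map close to the identity. The holonomy of the resulting loop is therefore
\begin{equation}\label{holonomy}
g(t)=\Lambda t+\mu,\qquad\Lambda=\exp\iint_{\Delta}\alpha,\qquad\mu\asymp\iint_{\Delta}\beta.
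\end{equation}

Let $Q$ be a free cell of generation $i$. Divide it into $16k^{2}$ square tiles of side $s/4$, and fix a tile $R$ with center $z_{R}$. For each hole of generation $i$ in $Q$, take the loop just described that is based at $z_{R}$ and whose square has side $s/2$ and is concentric with the hole. For $z\in R$, translate this loop by $z-z_{R}$. The translated loop is based at $z$ and stays in $Q$. Its square contains the hole and lies in the box of the hole, so it meets no other hole of generation at most $i$.

The later generations contribute at most $2k^{12}2^{-k^{16}}$ to $\iint\beta$. As $i\to\infty$ this is $o(2^{-e})$, uniformly for $e\in E_{i}$, because $e\leq k^{16}-k^{15}+k^{8}$. Thus for large $i$, the holonomy \eqref{holonomy} around a hole with exponent $e$ satisfies
\[
\mu\asymp2^{-e},\qquad\Lambda-1\asymp2^{-e}\ \text{ (type 1)},\qquad\Lambda-1=o(2^{-e})\ \text{ (type 0)}.
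\]

The commutator $g_{1}g_{0}g_{1}^{-1}g_{0}^{-1}$ of two affine maps $g_{r}(t)=\Lambda_{r}t+\mu_{r}$ is the translation by
\[
(\Lambda_{1}-1)\mu_{0}-(\Lambda_{0}-1)\mu_{1}.
\]
Take $g_{0}$ of type $0$ with exponent $e$, and $g_{1}$ of type $1$ with exponent $e'$. The commutator is then a translation by an amount $\asymp2^{-e-e'}$. Each further commutator with a holonomy of type $1$ and exponent $e''$ multiplies this amount by a factor $\asymp2^{-e''}$.

Let $n$ be as in \eqref{digits}. After at most $255$ commutators we obtain a loop $\gamma$ based at $0$, of length at most $C\delta$, with the following property. For every $z\in R$, the loop $z+\gamma$ lies in $Q$, and its holonomy is the translation by a number $h(z)$ with
\[
C_{0}^{-1}2^{-n}\leq h(z)\leq C_{0}2^{-n}.
\]
The constants $C$ and $C_{0}$ are absolute. Fix an integer $n_{0}$ with $2^{n_{0}}\geq2C_{0}$.

Let $u$ be smooth and rapidly decreasing in $t$. Suppose that its Fourier transform in $t$ is supported where $2^{n-n_{0}-1}\leq|\xi|\leq2^{n-n_{0}+1}$. There $C^{-1}\leq|h(z)\xi|\leq1$, so Plancherel's theorem gives
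\[
\|u\|_{R}\leq C\,\|u(z,t+h(z))-u(z,t)\|_{R}.
\]
The difference on the right is the integral of a derivative of $u$ along the lift of $z+\gamma$. At each time along $\gamma$, the lifts define an injective map of $R\times\R$ into $Q\times\R$. Its Jacobian is the slope of the transport, which is bounded below. By Minkowski's inequality, $\|u\|_{R}\leq C\delta\|\nabla_{0}u\|_{Q}$. Summing the squares over the tiles, we obtain
\begin{equation}\label{cell}
\|u\|_{Q}^{2}\leq Ck^{2}\delta^{2}\|\nabla_{0}u\|_{Q}^{2}=Ck^{-2}\|\nabla_{0}u\|_{Q}^{2}.
\end{equation}

\emph{Step 4: compactness on $M_{0}$.} Let $U(z)=\|u(z,\cdot)\|_{\LL(\R)}$. Differentiating $U^{2}$ and integrating by parts in $t$ shows that $\|U\|_{W^{1}(\C)}^{2}\leq C\E_{0}(u)$. By the Sobolev embedding into $\mathcal{L}^{4}$,
\begin{equation}\label{small}
\|u\|_{Z}^{2}\leq C|Z|^{1/2}\E_{0}(u)\qquad\text{for measurable }Z\subset\C.
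\end{equation}

A point of $W$ that lies in no free cell of generation $i$ is within $2\delta$ of an earlier hole. There are at most $2k^{3}$ earlier holes. So these points form a set of area at most $C\sum(r_{j}\delta+\delta^{2})\leq C/k$, the sum being over the earlier holes. Combining \eqref{cell} and \eqref{small}, we find that
\begin{equation}\label{band}
\|u\|_{W}^{2}\leq\varepsilon_{n}\E_{0}(u),\qquad\varepsilon_{n}\to0\ \text{ as }n\to\infty,
\end{equation}
whenever the frequencies of $u$ lie in $2^{n-1}\leq|\xi|\leq2^{n+1}$.

Let $\chi$ be smooth and supported in $1/2\leq|\xi|\leq2$, with $\sum_{n}\chi(2^{-n}\xi)^{2}=1$ for $\xi\neq0$. Put $u^{(n)}=\chi(2^{-n}D_{t})u$. The commutator of $t\partial_{t}$ with $\chi(2^{-n}D_{t})$ is $-(\xi\chi')(2^{-n}D_{t})$. Hence $\sum_{n}\E_{0}(u^{(n)})\leq C\E_{0}(u)$. By \eqref{band}, for every $\varepsilon>0$ there is $\xi_{0}$ such that
\begin{equation}\label{high}
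\|u\|_{W}^{2}\leq\varepsilon\E_{0}(u)+\int_{|\xi|\leq\xi_{0}}\|\widehat{u}(\cdot,\xi)\|_{\LL(\C)}^{2}\,d\xi,\qquad u\in C_{0}^{\infty}(\C\times\R).
\end{equation}

Now let $u_{\nu}$ be smooth, weakly null, and supported in a fixed compact subset of $(0,1)^{2}\times(-1,1)$, with $\E_{0}(u_{\nu})$ bounded. Integration by parts in $t$ shows that $\widehat{u}_{\nu}(\cdot,\xi)$ is bounded in $W^{1}(\C)$, uniformly for $|\xi|\leq\xi_{0}$. By Rellich's lemma and dominated convergence, the last term of \eqref{high} tends to zero. Thus $\|u_{\nu}\|_{W}\to0$.

Over a compact subset of the union of the holes, $[X_{0},Y_{0}]\neq0$ on the supports. There $u_{\nu}\to0$ by H\"ormander's subelliptic estimate \cite{Hormander}. The remaining part of the holes has arbitrarily small area and is controlled by \eqref{small}. Therefore $\|u_{\nu}\|\to0$.

\emph{Step 5: the domain.} Let $\psi_{j}$ equal $1$ on $D_{j}$, vanish outside the concentric disc of radius $\sqrt{r_{j}}$, and be harmonic in between. Then
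\[
\sum_{j}\int|\nabla\psi_{j}|^{2}=\sum_{j}\frac{4\pi}{\log(1/r_{j})}\leq C\sum_{i}\frac{k_{i}^{6}}{k_{i}^{7}}<\infty.
\]
So $\psi=1-\sup_{j}\psi_{j}$ is in $W^{1}_{\mathrm{loc}}(\C)$ and vanishes on every hole. It equals $1$ off a set of area at most $\pi\sum r_{j}<1$. Choose $z_{0}\in(0,1)^{2}$ in the essential support of $\psi$. Take coordinates $\zeta$ on $\C^{2}$ centered at the point of $M_{0}$ that corresponds to $(z_{0},0)$.

We close up $M_{0}$ near this point by a standard device (compare \cite{Amar, Bell}). Let $\rho_{0}$ be a local defining function that is negative on the pseudoconvex side. For unit vectors $\xi$,
\[
\ddb\rho_{0}(\xi,\overline{\xi})\geq-C|\rho_{0}|-C|\partial\rho_{0}(\xi)|.
\]
Let $F(s)=e^{-1/s}$ for $s>0$ and $F(s)=0$ otherwise. On $\{|\zeta|\leq2r\}$ put
\[
\phi=|\zeta|^{2}-r^{2},\qquad\rho=\rho_{0}+\Lambda F(\phi).
\]
At a point where $\rho=0$ and $\phi>0$, and for a unit vector $\xi$ with $\partial\rho(\xi)=0$,
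\[
\ddb\rho(\xi,\overline{\xi})\geq\Lambda\left(F'+F''|\partial\phi(\xi)|^{2}-CF-CF'|\partial\phi(\xi)|\right).
\]
This is positive if $r$ is small, because $F/F'$ and $F'/F''$ tend to zero with $s$. Choose $\Lambda$ so large that $\rho>0$ on $|\zeta|=2r$. By Sard's theorem we may also take $\Lambda$ to be a regular value of $-\rho_{0}/F(\phi)$ on $\{\phi>0\}$.

Let $\Omega$ be the component of $\{\rho<0\}$ whose boundary $M$ contains the origin. It is smooth, bounded and pseudoconvex. The set $M\cap\{\phi<0\}$ is open in $M_{0}$, and $M$ is strictly pseudoconvex where $\phi>0$.

Let $v$ be the product of $\psi(z)$ and a cutoff function on $M$ that equals one near the origin and has small support. Then $v\in W^{1}(M)$, $v\neq0$ and $vc=0$. By Lemma \ref{hardy}, $M$ fails $(\Pt_{1})$.

Finally, we verify condition (a) of Lemma \ref{horizontal}. Let $u_{\nu}$ be smooth, weakly null and bounded in $\mathcal{H}$. After passing to a subsequence, the measures $|u_{\nu}|^{2}d\mu_{M}$ converge weakly to a measure $\mathfrak{m}$, where $\mu_{M}$ is surface measure. We must show that $\mathfrak{m}=0$. By Step 4 and the subelliptic estimate, $\mathfrak{m}$ is carried by $\{\phi=0,\ c=0\}$.

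Let $V$ be $X$ or $Y$, and let $f$ be a smooth real function. Near a point where $Vf\neq0$, the one-dimensional Sobolev inequality along the flow lines of $V$ bounds the integral of $|u|^{2}$ over $\{|f|<\eta\}$ by $C\eta\,\E(u)$. Hence $\mathfrak{m}(\{f=0,\ Vf\neq0\})=0$. Apply this to $f=\phi$, $f=X\phi$ and $f=Y\phi$. The resulting null sets cover $\{\phi=0,\ c=0\}$. Indeed, where $c=0$ and $X\phi=Y\phi=0$, formula \eqref{hess0} gives
\[
X(X\phi)+Y(Y\phi)=\ddb\phi(L,\overline{L})>0.
\]
Thus $\mathfrak{m}=0$. By Lemma \ref{horizontal}, the operators $G_{0}$, $G_{1}$ and $N_{1}$ are compact.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Matheos}
Matheos, P., \emph{A Hartogs domain with no analytic discs in the boundary for which the $\dbar$-Neumann problem is not compact}, dissertation, UCLA, 1998.
\end{thebibliography}

\end{document}
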